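# A short real proof of quasisymmetric rigidity for Fibonacci maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubich proved that any two $C^2$ Fibonacci unimodal maps with quadratic critical points are quasisymmetrically conjugate. His proof starts from the Lyubich–Milnor scaling law and passes through the complex plane. We deduce the theorem from the same scaling law by calculus on the interval. We also give a short proof that the resulting Teichmüller pseudo-metric separates smooth conjugacy classes.

## 1. Introduction

Let $I=[-1,1]$. We consider maps $f:I\to I$ of the form
$$f(x)=\varphi(x^2),\qquad \varphi\in C^2[0,1],\quad \varphi'>0,\quad \varphi(1)=1 .$$
This is the regularity used in [L, §2], with the boundary normalization of [LM, §4]. A $C^2$ change of coordinate gives this form whenever $f(x)=f(c)\pm\psi(x)^2$ with $\psi$ a $C^2$ diffeomorphism. Nothing is assumed about the Schwarzian derivative.

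Put $S_1=1$, $S_2=2$, $S_{n+1}=S_n+S_{n-1}$, and
$$g_n=f^{S_n},\qquad c_n=g_n(0),\qquad d_n=|c_n|,\qquad d_0=1 .$$
As in [LM], $f$ is a *Fibonacci map* if $d_1>d_2>\cdots$ and $f^4(0)<0$. This determines the kneading sequence.

We always assume that all periodic points are hyperbolic repelling. This is tacit in [L], for example in the proof of Lemma 12. Some such assumption is necessary, since the fixed point $1$ can be made attracting without changing the critical orbit.

A homeomorphism $h$ of $I$ is *quasisymmetric* if $|hJ^+|/|hJ^-|$ is bounded over all pairs of adjacent intervals $J^\pm$ of equal length.

**Theorem 1** ([L, Theorem I]). *Any two Fibonacci maps $f,\tilde f$ are conjugate by a quasisymmetric homeomorphism $h$ of $I$. Hence, by [BA], $h$ extends to a quasiconformal homeomorphism of $\mathbb C$.*

### Previous results

For quadratic polynomials, rigidity follows from Yoccoz's theorem [H]. Jakobson and Świątek [JS] treated certain classes of maps with negative Schwarzian derivative, using quasiconformal extensions. Lyubich [L] proved Theorem 1. Clark and van Strien [CvS] proved quasisymmetric rigidity for general combinatorics, by a long complex-analytic argument that needs $C^3$ smoothness. Real proofs are known in settings with bounded geometry, such as Feigenbaum-like maps [J], but the geometry here is unbounded.

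The simplest proof of Theorem 1 that I know of is Lyubich's. It uses:

- asymptotically conformal extensions and bounds for complex puzzle pieces;
- Thurston's pull-back map;
- a gluing of pairs of pants;
- quasidisk reflection;
- a pull-back argument with control of the dilatation.

### What is new

The proof below needs none of these steps and no result of [L]. It uses the logarithmic length
$$\ell(J)=\int_J\frac{dx}{|x|}\in[0,\infty]$$
and rests on two statements.

1. The topological conjugacy is uniformly continuous for $\ell$ (Proposition A).
2. Every $\ell$-short interval is expanded by an iterate with bounded nonlinearity, and the same iterate works for both maps (Proposition B).

Both come from the fact that, between $d_{n+1}$ and $d_n$, the map $g_n$ roughly doubles distances in the coordinate $\log|x|$. The theorem then follows as it does for expanding circle maps.

Several ideas are borrowed. Passing from small to large scale with bounded distortion is a standard device of Sullivan's. The iterates $g_n$ are used as an induced map in [BKNS]. Their limit $1-z^2$ appears in [L], in the form $z^2-1$. Lemma 1 is a pointwise form of the real Koebe principle [MS, Ch. IV], and Lemma 6 uses the nice intervals of Martens [M].

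## 2. Quoted facts

We use three facts from [LM], each about the critical orbit of a single Fibonacci map. They are needed only for large $n$.

**(F1)** [LM, §2] We have $c_nc_{n+2}<0$, and $|f^i(0)|\ge d_n$ for $0<i<S_{n+1}$. The map $g_n$ is monotone on $[0,d_{n+1}]$. Its values at the endpoints are $c_n$ and $c_{n+2}$, so it has a zero in between.

**(F2)** $\sum_{0<i<S_n}|f^i[0,d_{n+1}]|\to0$.

Indeed, by [LM, §3] these intervals are disjoint and lie in a compact set $M^{n+1}$. The sets $M^n$ decrease to the closure of the critical orbit, which has Hausdorff dimension zero [LM, Theorem 1.3].

**(F3)** [LM, Theorem 1.3] $d_n/d_{n-1}\sim a\,2^{-n/3}$ for some $a=a(f)>0$.

The scaling law (F3) is also the starting point of [L]. Its proof in [LM] uses complex methods, and we do not reprove it.

We also use two textbook theorems.

**(T1)** [MS, §II.3 and Ch. IV] There are no wandering intervals. Hence the iterated preimages of $0$ are dense, and there is an increasing homeomorphism $h$ of $I$ with $h\circ f=\tilde f\circ h$.

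**(T2)** (Mañé; [MS, §III.5]) If the orbit of $x$ avoids a neighbourhood of $0$, then $|Df^k(x)|\to\infty$.

Objects belonging to $\tilde f$ carry a tilde. Both maps are even, so $h$ is odd and $h(d_n)=\tilde d_n$. Constants may depend on $f$ and $\tilde f$, and $A\asymp B$ means that $A/B$ lies between two positive constants. We write
$$\operatorname{Dist}(g,J)=\sup_{x,y\in J}\log|g'(x)/g'(y)|,\qquad A_n=[d_{n+1},d_n].$$

## 3. The maps $g_n$

**Lemma 1.** *Let $g=f^k$ be monotone on a closed interval $T$. For $x$ in the interior of $T$,*
$$\left|\frac{g''(x)}{g'(x)}\right|\le \frac{2|g'(x)|}{\operatorname{dist}(g(x),\partial\, gT)}+C_0\sum_{i<k}|Df^i(x)|,\tag{1}$$
*where $C_0$ depends only on $f$. Hence, for an interval $J$ in the interior of $T$,*
$$\operatorname{Dist}(g,J)\le \frac{2|gJ|}{\operatorname{dist}(gJ,\partial\, gT)}+C_0\sum_{i<k}|f^iJ|.\tag{2}$$

*Proof.* Put
$$\eta_g(a,x)=\frac{\partial}{\partial x}\log\frac{|g'(x)|\,(x-a)^2}{(g(x)-g(a))^2}=\frac{g''(x)}{g'(x)}+\frac{2g'(x)}{g(a)-g(x)}-\frac2{a-x}.$$
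It obeys the chain rule $\eta_{G\circ g}(a,x)=\eta_G(g(a),g(x))\,g'(x)+\eta_g(a,x)$.

For $Q(x)=x^2$ we get $\eta_Q(a,x)=(a-x)/(x(x+a))$, which has the sign of $a-x$ when $ax\ge0$. The function $\eta_\varphi$ is bounded, because
$$\frac{\varphi(x)-\varphi(a)}{x-a}=\int_0^1\varphi'(a+t(x-a))\,dt$$
is a positive $C^1$ function on $[0,1]^2$.

Let $a$ be an endpoint of $T$, and expand $\operatorname{sgn}(a-x)\,\eta_g(a,x)$ by the chain rule for $g=(\varphi\circ Q)^k$. The terms coming from $Q$ are positive, so
$$\operatorname{sgn}(a-x)\frac{g''(x)}{g'(x)}+\frac{2|g'(x)|}{|g(a)-g(x)|}\ \ge\ \operatorname{sgn}(a-x)\,\eta_g(a,x)\ \ge\ -C_0\sum_{i<k}|Df^i(x)| .$$
The two choices of $a$ give (1). Integration gives (2). ∎

**Lemma 2.** *For $|z|\le1$ we have*
$$g_n(d_{n+1}z)=c_n\bigl(1-\psi_n(z^2)\bigr),\qquad g_n(d_nz)=c_n+c_{n-2}\,\Theta_n(z^2),\tag{3}$$
*where $\psi_n(0)=\Theta_n(0)=0$, and $\psi_n(s)\to s$ and $\Theta_n(s)\to 2s-s^2$ in $C^2[0,1]$.*

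*Proof.* Let $k=S_n-1$, $F=f^k$ and $J=f[0,d_{n+1}]$. Let $T\supset J$ be the maximal interval on which $F$ is monotone. Each endpoint of $FT$ is either $1$ or a point $f^i(0)$ with $0<i<S_n$. By (F1),
$$0\in FJ\subset[-d_n,d_n],\qquad FT\supset[-d_{n-1},d_{n-1}].$$
By (F2) and (F3),
$$\varepsilon_n:=\frac{4d_n}{d_{n-1}-d_n}+C_0\sum_{i<k}|f^iJ|\longrightarrow0 .$$

For $0\le i\le k$, inequality (2) gives $\operatorname{Dist}(f^{k-i},f^iJ)\le\varepsilon_n$. Hence $\operatorname{Dist}(f^i,J)\le2\varepsilon_n$, and for large $n$ we have $|Df^i|\le2|f^iJ|/|J|$ on $J$. Substituting in (1) gives $|J|\,|F''/F'|\le2\varepsilon_n$ on $J$.

Therefore $\psi_n(s)=1-F(\varphi(d_{n+1}^2s))/c_n$ satisfies $\sup|\psi_n''/\psi_n'|\to0$. Since $\psi_n(0)=0$ and $\psi_n(1)=1-c_{n+2}/c_n\to1$, the first assertion follows.

For the second, write $g_n=g_{n-2}\circ g_{n-1}$ and use the first twice. This gives
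$$\Theta_n(s)=\psi_{n-2}(1)-\psi_{n-2}\bigl((1-\psi_{n-1}(s))^2\bigr)\longrightarrow 1-(1-s)^2 .\qquad∎$$

In particular, $\Theta_n(s)/s\to2-s$ uniformly. We record two consequences.

First, $g_n(d_{n+1})=c_{n+2}$ has the sign of $c_{n-2}$. For large $n$, the function $\Theta_n$ increases on $[0,\frac12]$ and exceeds $\frac12$ on $[\frac12,1]$. So $g_n$ keeps this sign on $A_n$, and
$$|g_n(x)|+d_n=d_{n-2}\,\Theta_n(x^2/d_n^2)\qquad(x\in A_n).\tag{4}$$

Second, $1-g_n(x)/c_n$ is a constant multiple of $\Theta_n(x^2/d_n^2)$, and its value at $x=d_{n+1}$ tends to $1$. Hence
$$\frac{g_n(x)}{c_n}=1-(1+o(1))\frac{x^2}{d_{n+1}^2}\qquad\text{as } n\to\infty,\ \ x/d_n\to0.\tag{5}$$

Put $\kappa=1.05$. Call an iterate $g$ *$C$-good* on an interval $J\not\ni0$ if, on $J$,
$$g'(x)\neq0,\qquad |xg'(x)|\ge\kappa|g(x)|,\qquad |xg''(x)|\le C|g'(x)| .$$
In that case integration gives
$$\ell(gJ)\ge\kappa\,\ell(J),\qquad \operatorname{Dist}(g,J)\le C\,\ell(J).\tag{6}$$
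We allow $0\in gJ$.

**Lemma 3.** *For large $n$, the map $g_n$ is $3$-good on $B_n=[0.6\,d_{n+1},\,0.8\,d_n]$.*

*Proof.* Let $x=d_{n+1}z$ with $0.6\le z\le1$. By (3), uniformly in $z$,
$$\frac{|xg_n'|}{d_n}\to2z^2\ge0.72,\qquad \frac{|g_n|}{d_n}\to1-z^2\le0.64,\qquad \frac{xg_n''}{g_n'}\to1 .$$
Now let $d_{n+1}\le x\le0.8\,d_n$, and put $s=x^2/d_n^2\le0.64$. By (4), uniformly in $x$,
$$\frac{xg_n'}{g_n}\ge\frac{2s\,\Theta_n'(s)}{\Theta_n(s)}=\frac{4(1-s)}{2-s}+o(1),\qquad \frac{xg_n''}{g_n'}=1-\frac{2s}{1-s}+o(1).$$
Here $4(1-s)/(2-s)\ge18/17>\kappa$ and $|1-2s/(1-s)|\le23/9<3$. ∎

## 4. The conjugacy in the logarithmic coordinate

For $x>0$ put $u(x)=\log(h(x)/x)$, and let $M_n=\max_{A_n}|u-u(d_n)|$.

**Lemma 4.** $M:=\sup_nM_n<\infty$.

*Proof.* Let $n$ be large and $x\in A_n$. Put $y=\max(|g_n(x)|,d_n)$. Since $g_n=g_{n-2}\circ g_{n-1}$, (F1) gives $y\le d_{n-2}$. Thus $y\in A_{n-1}\cup A_{n-2}$.

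We also have $h(y)=\max(|\tilde g_n(h(x))|,\tilde d_n)$. So (4), for both maps, gives
$$y\asymp d_{n-2}\,(x/d_n)^2,\qquad h(y)\asymp\tilde d_{n-2}\,(h(x)/\tilde d_n)^2 .$$
Dividing and taking logarithms,
$$2\bigl(u(x)-u(d_n)\bigr)=u(y)-u(d_{n-2})+O(1).$$
By (F3), $u(d_{n-1})-u(d_{n-2})$ is bounded. Hence $2M_n\le\max(M_{n-1},M_{n-2})+C$, and $M_n$ is bounded by induction. ∎

**Lemma 5.** *The maps $H_n(z)=h(d_nz)/\tilde d_n$ converge to the identity uniformly on $[0,1]$.*

*Proof.* Call $(z,w)\in[0,1]^2$ a *limit pair* if it is a subsequential limit of points $(z_n,H_n(z_n))$ as $n\to\infty$. We must show that $z=w$.

Every limit pair satisfies
$$e^{-M}z\le w\le e^Mz.\tag{7}$$
Indeed, unless $z=w=0$, the point $d_nz_n$ eventually lies in $A_n$, and Lemma 4 applies.

Let $P(z)=1-z^2$. By the first formula in (3) and the identity $h\circ g_{n-1}=\tilde g_{n-1}\circ h$, if $(z,w)$ is a limit pair then so is $(Pz,Pw)$.

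The map $P$ reverses $[0,1]$ and fixes $\alpha=(\sqrt5-1)/2$. Under iteration of $R(z)=P(P(z))=2z^2-z^4$, points of $[0,\alpha)$ tend to $0$ and points of $(\alpha,1]$ tend to $1$. By (7), therefore, $\alpha$ does not lie strictly between $z$ and $w$. Applying $P$ if necessary, we may assume $z,w\le\alpha$. By (7), either both vanish or both are positive.

On $(0,\alpha]$ we have $zR'(z)/R(z)\ge4\alpha^2>3/2$. So each application of $R$ multiplies $|\log(w/z)|$ by at least $3/2$. By (7) this quantity stays bounded, so $z=w$. ∎

**Proposition A.** *For every $\varepsilon>0$ there is $\delta>0$ such that $\ell(J)\le\delta$ implies $\ell(hJ)\le\varepsilon$. The same holds for $h^{-1}$.*

*Proof.* By symmetry it suffices to treat $h$, and intervals in $(0,1]$. Let
$$L=\lim_{\delta\to0}\ \sup\{\ell(hJ):\ell(J)\le\delta\}.$$
An $\ell$-short interval $J$ meets at most two of the $A_n$, so $\ell(hJ)\le\ell(J)+4M$. Thus $L<\infty$. We show that $L=0$.

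Choose $J_i=[x_i,y_i]$ with $\ell(J_i)\to0$ and $\ell(hJ_i)\to L$. Choose $n=n(i)$ with $y_i\in A_n$. We pass to subsequences freely.

If $n$ is bounded, then $L=0$ by continuity of $h$. So let $n\to\infty$. If $y_i/d_n$ has a positive limit, then $L=0$ by Lemma 5.

Otherwise $y_i/d_n\to0$, and $h(y_i)/\tilde d_n\to0$ by Lemma 5. So (5) applies to $g_n$ on $J_i$ and to $\tilde g_n$ on $hJ_i$. Let $t=\lim y_i/d_{n+1}\in[1,\infty]$.

*Case $t=1$.* For $x=x_i$ and for $x=y_i$, formula (5) gives $g_n(x)/d_n\to0$. By Lemma 5, $\tilde g_n(h(x))/\tilde d_n\to0$. By (5) again, $h(x)/\tilde d_{n+1}\to1$. Hence $L=0$.

*Case $t>1$.* Eventually $J_i\subset A_n\cap B_n$ and $hJ_i\subset\tilde A_n\cap\tilde B_n$. Formula (5) gives $g_n(y_i)/g_n(x_i)\to1$, so $\ell(g_nJ_i)\to0$. By the definition of $L$ and Lemma 3,
$$L\ge\limsup\ell(h\,g_nJ_i)=\limsup\ell(\tilde g_n\,hJ_i)\ge\kappa L .$$
Hence $L=0$. ∎

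## 5. Expansion

**Lemma 6.** *For every $x\ne0$ there is $k\geq 1$ such that*
$$|x\,Df^k(x)|>2|f^k(x)|\qquad\text{and}\qquad|h(x)\,D\tilde f^k(h(x))|>2|\tilde f^k(h(x))| .$$

*Proof.* If the orbit of $x$ hits $0$, let $k$ be the first time it does so. If the orbit avoids a neighbourhood of $0$, every large $k$ works, by (T2). So assume that the orbit accumulates at $0$ without hitting it. Let $n$ be large.

*Step 1: a nice interval.* By (4), $|g_n(t)|-t$ is negative at $t=d_{n+1}$ and positive at $t=d_n/2$. So $g_n$ has a fixed point $p$ with the sign of $c_{n-2}$ and with $d_{n+1}<|p|<d_n/2$. By (3), $g_n'(p)>0$.

On the other hand, suppose that $g_n(y)=y$ and $|y|\le d_{n+1}$. Then $g_n(y)/c_n$ is small, so (3) gives $|y|\sim d_{n+1}$, and in particular $|y|>d_{n+2}$. Since $y$ lies between $c_n$ and $c_{n+2}$, it has the sign of $c_n$. By (3), $g_n'(y)<0$.

All points of the $f$-orbit of $p$ are fixed by $g_n$ with the same multiplier. So this orbit avoids $[-d_{n+1},d_{n+1}]$. Let $v$ be its distance from $0$, and put $V=(-v,v)$. Then
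$$d_{n+1}<v<0.6\,d_n,\quad\text{and the forward orbit of }\partial V\text{ avoids }V.\tag{8}$$
Since in fact $v<d_n/2$, Lemma 5 shows that $hV$ satisfies (8) for $\tilde f$. The next step uses only (8), so it applies to both maps with the same $k$.

*Step 2: first entry.* Let $k$ be the first time that $f^k(x)\in V$. Then $k\to\infty$ as $n\to\infty$. Let $T\ni x$ be the maximal interval on which $f^k$ is monotone, and let $a$ be an endpoint of $T$.

Either $f^k(a)=1$, or $f^j(a)=0$ for some $j<k$. In the second case $f^{k-j}$ is monotone between $0$ and $f^j(x)$, and $|f^j(x)|\ge v>d_{n+1}$. Since $g_n$ vanishes inside $[0,d_{n+1}]$, this forces $k-j\le S_n$. In both cases $|f^k(a)|\ge d_n$, by (F1). Thus $f^kT\supset[-d_n,d_n]$.

Let $W\subset T$ be the interval with $f^kW=V$. For $i<k$, the interval $f^iW$ contains $f^i(x)\notin V$, and by (8) it contains no point of $\partial V$. So it is disjoint from $V$. It follows that $W,fW,\dots,f^kW$ are pairwise disjoint.

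Now (2) gives $\operatorname{Dist}(f^k,W)\le6+2C_0$. Hence
$$|Df^k(x)|\ge e^{-6-2C_0}\frac{|V|}{|W|}\ge e^{-6-2C_0}\frac{|f^k(x)|}{|W|}.$$
The interval $W$ contains no preimage of $0$ of order less than $k$. By (T1), $|W|\to0$ as $n\to\infty$, and the lemma follows. ∎

**Proposition B.** *There are $\varepsilon,C>0$ with the following property. If $\ell(J)\le\varepsilon$, then for some $k$ the map $f^k$ is $C$-good on $J$ and $\tilde f^k$ is $C$-good on $hJ$.*

*Proof.* We may assume $J\subset(0,1]$. Fix $N$ such that, for $n\ge N$, Lemma 3 holds for both maps and $|H_n-\mathrm{id}|\le0.05$ on $[0,1]$.

Suppose that $\ell(J)\le0.05$ and that $J$ meets $[0.7\,d_{n+1},0.7\,d_n]$ for some $n\ge N$. Then $J\subset[0.65\,d_{n+1},0.75\,d_n]$. So $J\subset B_n$ and $hJ\subset\tilde B_n$, and $k=S_n$ works.

Otherwise $J$ lies in the compact interval $[0.7\,d_N,1]$. By Lemma 6 and continuity, each point of this interval has a neighbourhood on which the conclusion holds for some $k$ and $C$. Take a finite subcover. Since $|J|\le\ell(J)$, it suffices to take $\varepsilon$ below its Lebesgue number. ∎

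## 6. Proof of Theorem 1

Take $\varepsilon$ from Proposition B. By Proposition A, we may decrease it so that $\ell(J)\le\varepsilon$ implies $\ell(hJ)\le1$. Let $J_0=J^-\cup J^+$, where $J^\pm$ are adjacent closed intervals of equal length.

*Passing to large scale.* As long as $\ell(J_i)\le\varepsilon$, let $J_{i+1}$ be the image of $J_i$ under the iterate given by Proposition B. By (6), both $\ell(J_i)$ and $\ell(hJ_i)$ grow by a factor of at least $\kappa$ at each step. So the process stops at some $m\ge0$ with $\ell(J_m)>\varepsilon$, and
$$\sum_{i<m}\ell(J_i)\le\frac{\kappa\,\varepsilon}{\kappa-1},\qquad \sum_{i<m}\ell(hJ_i)\le\frac{\kappa}{\kappa-1}.$$
By (6), the composed iterates $J_0\to J_m$ and $hJ_0\to hJ_m$ have uniformly bounded distortion. If $K^\pm\subset J_m$ are the images of $J^\pm$, then
$$|K^+|\asymp|K^-|\asymp|J_m|,\qquad \frac{|hJ^+|}{|hJ^-|}\asymp\frac{|hK^+|}{|hK^-|}.\tag{9}$$

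*The estimate at large scale.* For a closed interval $K$ put $r(K)=\max_K|x|$. Then
$$(1-e^{-\ell(K)})\,r(K)\le|K|\le\min(2,\ell(K))\,r(K).\tag{10}$$
Let $r=r(J_m)$. Since $\ell(J_m)>\varepsilon$, (9) and (10) give $|K^\pm|\asymp r$. By (10) again, $r(K^\pm)\asymp r$, and $\ell(K^\pm)$ is bounded away from $0$.

Proposition A for $h^{-1}$ shows that $\ell(hK^\pm)$ is also bounded away from $0$. So (10) gives $|hK^\pm|\asymp h(r(K^\pm))$.

Finally, the interval $[r(K^\pm),r]$ can be cut into a bounded number of pieces with $\ell\le\varepsilon$, and the image of each piece under $h$ has $\ell\le1$. So $h(r(K^\pm))\asymp h(r)$.

Thus $|hK^+|\asymp|hK^-|$. By (9), $|hJ^+|\asymp|hJ^-|$, with constants independent of $J^\pm$. ∎

## 7. The Teichmüller pseudo-metric

Let $\operatorname{dist}_T(f,\tilde f)$ be the infimum of $\log K$ over all $K$-quasiconformal extensions of $h$ to complex neighbourhoods of $I$. It is finite by Theorem 1. For completeness we prove the second theorem of [L]. The method, spreading smoothness from a repelling point, goes back to Sullivan; see [APP].

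**Theorem 2** ([L, Theorem II]). *If $\operatorname{dist}_T(f,\tilde f)=0$, then $h$ is a $C^1$ diffeomorphism.*

*Proof.* Consider the rescalings
$$h_s(t)=\frac{1-h(1-st)}{1-h(1-s)},\qquad t\in[0,1].$$
For each $K>1$, they extend to $K$-quasiconformal maps fixing $0$ and $1$, on discs that exhaust $\mathbb C$ as $s\to0$. By compactness of such maps, the family $h_s$ is precompact as $s\to 0$, and every limit has a $K$-quasiconformal extension to $\mathbb C$ for every $K>1$. Letting $K\to1$ shows that the limit is the identity. So $h_s\to\mathrm{id}$ uniformly on $[0,1]$.

At every fixed point in $[0,1]$ we have $f'>1$, so $1$ is the only one. Hence the iterates of the increasing inverse branch $w:[0,1]\to(0,1]$ of $f$ converge to $1$ exponentially fast. Put $\mu=f'(1)$. The products $\mu^mDw^m$ converge uniformly to a positive function. So $\Lambda=\lim\mu^m(1-w^m)$ is a $C^1$ diffeomorphism on $[0,1]$, with $\Lambda(1)=0$ and $\Lambda\circ w=\Lambda/\mu$.

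The map $\chi=\tilde\Lambda\circ h\circ\Lambda^{-1}$ satisfies $\chi(s/\mu)=\chi(s)/\tilde\mu$. For $t\in[0,1]$, the ratio $\chi(ts)/\chi(s)$ is therefore unchanged when $s$ is replaced by $s/\mu$. It tends to $t$ as $s\to0$, because $h_s\to\mathrm{id}$. So it equals $t$, and $\chi$ is linear.

Thus $h$ is a $C^1$ diffeomorphism on $[0,1]$. Being odd, it is one on $I$. ∎
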